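\documentclass{amsart}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\tp}[1]{\,{}^{t}{#1}}
\begin{document}
\title[Finite type invariants of Seifert matrices]
{Finite type invariants of Seifert matrices via changes of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Murakami and Ohtsuki determined the graded space associated with the
finite type filtration on S-equivalence classes of Seifert matrices.
We give a short proof of their theorem by elementary matrix operations,
without the Kontsevich integral, claspers or weight systems.
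\end{abstract}
\maketitle

Let $\cK$ be the rational vector space with the knots as a basis, and
let $\cK_d$ be the span of the resolutions of singular knots with $d$
double points.
The finite type invariants of V.~Vassiliev \cite{Vassiliev,BarNatan}
are the linear functions which kill some $\cK_{d}$.
The coefficients of the Conway polynomial are examples, and they can be
computed from a Seifert matrix.

H.~Murakami and T.~Ohtsuki \cite{MO} introduced the corresponding
filtration for Seifert matrices and computed its graded space.
It follows from their result that the Conway coefficients generate all
such examples.
Their proof goes through knots.
It uses M.~Kontsevich's description of $\cK_d/\cK_{d+1}$ by diagrams
\cite{Kontsevich}, K.~Habiro's claspers \cite{Habiro}, and a
characterization of the Conway weight systems by A.~Kricker, B.~Spence
and I.~Aitchison \cite{KSA}.
Again with claspers, J.~Conant, J.~Mostovoy and T.~Stanford \cite{CMS}
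extended the result to additive invariants with values in a group
without $2$-torsion.

In this paper we prove the theorem of Murakami and Ohtsuki using
matrices alone.
The filtration is defined by changes of diagonal entries, and the key
observation is that, after enlarging the matrix, these account for all
symmetric changes (Lemma~\ref{lem:sym}).
Each graded piece is therefore spanned by multilinear expressions which
are invariant under symplectic changes of basis, and elementary changes
of basis reduce these to unions of even cycles.
The proof of the theorem quotes only two facts: a unimodular
alternating form over $\Z$ has a symplectic basis, and the elementary
symmetric polynomials are algebraically independent.

Several ingredients are old.
The reduction to cycles is an instance of H.~Weyl's description of
symplectic invariants by pairings \cite{Weyl}; we prove the case we
need by the classical device of polarization, in the form of a Wick-type
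recursion.
Turning such invariants into graphs, with a sign for the reversal of an
edge, is due to Kontsevich \cite{Kontsevich:symplectic}, and
S.~Garoufalidis and J.~Levine \cite{GL} used symplectic invariants to
study finite type invariants of $3$-manifolds.
D.~Bar-Natan and Garoufalidis \cite{BG} related the Conway weight
system to cycles in the intersection graph of a chord diagram.
As in \cite{MO}, linear independence is detected by the Conway
coefficients.

\section{Statement of the theorem}

We follow the definitions of \cite{MO}.
Write $\cM$ for the set of square integer matrices $M$, the empty one
included, with $\det(M-\tp{M})=\pm1$; their sizes are even.
S-equivalence is the equivalence relation on $\cM$ generated by the
congruences $M\mapsto PM\tp{P}$ with $P$ unimodular, and the
enlargements
\begin{equation}\label{eq:enlarge}
  M\mapsto
  \begin{pmatrix} 0&0&O\\ 1&x&O\\ O&C&M \end{pmatrix},
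  \qquad
  M\mapsto
  \begin{pmatrix} 0&1&O\\ 0&x&R\\ O&O&M \end{pmatrix},
\end{equation}
where the entry $x$, the column $C$ and the row $R$ are arbitrary.
Let $\cS$ be the $\Q$-vector space with the S-equivalence classes $[M]$
as a basis.

For $M\in\cM$ and symmetric integer matrices $A_1,\dots,A_d$ of the
same size, put
\begin{equation*}
  [M;A_1,\dots,A_d]=
  \sum_{\e\in\{0,1\}^d}(-1)^{\e_1+\dots+\e_d}
  [M+\e_1A_1+\dots+\e_dA_d]\in\cS.
\end{equation*}
Let $\cS_d$ be the span of those sums in which every $A_k$ is a
diagonal matrix unit $E_{ii}$, repetitions being allowed.
Then $\cS=\cS_0\supset\cS_1\supset\cdots$.

\begin{thm}[Murakami--Ohtsuki \cite{MO}]\label{thm:main}
There is an isomorphism of graded vector spaces
\begin{equation*}
  \Q[w_2,w_4,w_6,\dots]\cong\bigoplus_{d\ge0}\cS_d/\cS_{d+1},
  \qquad \deg w_n=n.
\end{equation*}
\end{thm}

Let $c_n$ be the coefficient of $z^n$ in the Conway polynomial, and
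give it weight $n$.
Let $s:\cK\to\cS$ send a knot to the class of its Seifert matrices.
We also recover the usual formulation in terms of invariants.

\begin{cor}\label{cor}
The monomials in $c_2,c_4,\dots$ of weight at most $d$ form a basis of
the dual of $\cS/\cS_{d+1}$.
Moreover $s(\cK_d)=\cS_d$ for all $d$.
Hence a rational Vassiliev invariant which depends only on the
S-equivalence class is a polynomial in $c_2,c_4,\dots$.
\end{cor}

\section{Alternating sums and their symbols}

In this section we show that the alternating sums become multilinear in
$\cS_d/\cS_{d+1}$.
The following identities are immediate from the definition, $P$ being
unimodular.
\begin{align}
  [M;A_1,\dots,A_d]
  &=[PM\tp{P};PA_1\tp{P},\dots,PA_d\tp{P}],\label{eq:cong}\\
  [M;A+B,A_2,\dots,A_d]
  &=[M;A,A_2,\dots,A_d]+[M+A;B,A_2,\dots,A_d],\label{eq:add}\\
  [M;A,A_1,\dots,A_d]
  &=[M;A_1,\dots,A_d]-[M+A;A_1,\dots,A_d].\label{eq:base}
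\end{align}

\begin{lem}\label{lem:sym}
For all symmetric integer matrices $A_1,\dots,A_d$, the sum
$[M;A_1,\dots,A_d]$ lies in $\cS_d$.
\end{lem}

\begin{proof}
With the other entries fixed, the matrices $A_k$ for which the claim
holds for every $M$ form an additive group, by \eqref{eq:add}.
The group of symmetric integer matrices is generated by the matrices
$v\tp{v}$, with $v$ an integer column vector.
Treating one entry at a time, we may thus assume that $A_k=v_k\tp{v_k}$
for all $k$.

Let $e_1,\dots,e_d$ be the columns of the $d\times d$ identity matrix
$I$, and put
\begin{equation*}
  N=\begin{pmatrix} O&I&O\\ O&O&O\\ O&O&M \end{pmatrix}\in\cM,
  \qquad
  u_k=\begin{pmatrix} 0\\ e_k\\ v_k \end{pmatrix}.
\end{equation*}
Then
\begin{equation*}
  N+\sum_k\e_ku_k\tp{u_k}=
  \begin{pmatrix} O&I&O\\ O&*&*\\ O&*&M+\sum_k\e_kA_k \end{pmatrix}.
\end{equation*}
Use the first $d$ rows to clear the two blocks below $I$.
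This is a congruence, because the first $d$ columns are zero and so the
matching column operations do nothing.
With the first $2d$ basis vectors in the order $1,d+1,2,d+2,\dots$, the
result is obtained from $M+\sum_k\e_kA_k$ by $d$ enlargements of the
second kind in \eqref{eq:enlarge}.

Since $u_1,\dots,u_d$ are part of an integral basis, some unimodular
$P$ takes them to the first $d$ standard basis vectors.
Therefore
\begin{align*}
  [M;A_1,\dots,A_d]&=[N;u_1\tp{u_1},\dots,u_d\tp{u_d}]\\
  &=[PN\tp{P};E_{11},\dots,E_{dd}]\in\cS_d.\qedhere
\end{align*}
\end{proof}

Denote the standard basis of $\Z^{2g}$ by $x_1,y_1,\dots,x_g,y_g$, and
put $U=\sum_i x_i\tp{y_i}$ and $J=U-\tp{U}$.
For symmetric integer matrices of size $2g$ we define the \emph{symbol}
\begin{equation*}
  \langle A_1,\dots,A_d\rangle\in\cS_d/\cS_{d+1}
\end{equation*}
to be the class of $[U;A_1,\dots,A_d]$.
By \eqref{eq:enlarge}, it does not change if we increase $g$ and extend
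the $A_k$ by zeros.
So we may always take $g$ as large as we like.

\begin{lem}\label{lem:symbol}
The symbols span $\cS_d/\cS_{d+1}$.
They are symmetric in $A_1,\dots,A_d$ and additive in each $A_k$.
If $P$ is an integer matrix with $PJ\tp{P}=J$, they are unchanged when
every $A_k$ is replaced by $PA_k\tp{P}$.
\end{lem}

\begin{proof}
If $M-\tp{M}=J$, then $M-U$ is symmetric, so $[M;A_1,\dots,A_d]$ also
represents $\langle A_1,\dots,A_d\rangle$, by \eqref{eq:base} and
Lemma~\ref{lem:sym}.
Additivity now follows from \eqref{eq:add}, and invariance from
\eqref{eq:cong}.
Symmetry is clear.
Finally, a symplectic basis makes any matrix in $\cM$ congruent to one
with $M-\tp{M}=J$, so the symbols span by \eqref{eq:cong}.
\end{proof}

For vectors $a$ and $b$ we abbreviate the symmetric matrix
$a\tp{b}+b\tp{a}$ to $ab$.
A \emph{word} is an expression $\langle a_1b_1,\dots,a_db_d\rangle$
whose $2d$ \emph{letters} $a_k,b_k$ are among the $x_i$ and $y_i$.
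Twice a symmetric integer matrix is an integer combination of products
of two letters, so the words span $\cS_d/\cS_{d+1}$.

Each of the following substitutions, which fix all letters not shown,
preserves $J=\sum_i(x_i\tp{y_i}-y_i\tp{x_i})$.
\begin{enumerate}
\item[(a)] A permutation of the indices $1,\dots,g$.
\item[(b)] $x_i\mapsto y_i$, \ $y_i\mapsto-x_i$.
\item[(c)] $x_i\mapsto x_i+mx_j$, \ $y_j\mapsto y_j-my_i$, \ where
  $i\ne j$ and $m\in\Z$.
\end{enumerate}
Since $P(ab)\tp{P}=(Pa)(Pb)$, Lemma~\ref{lem:symbol} shows that they
preserve the value of every word.

\section{Proof of Theorem~\ref{thm:main}}

We call the list $x_1y_2,\,x_2y_3,\,\dots,\,x_ny_1$, or the same list
on any $n$ distinct indices, a \emph{cycle} of length $n$.
(For $n=1$ it is $x_1y_1$.)
Define a linear map on the degree $d$ part of the polynomial ring,
\begin{equation*}
  \Phi:\Q[w_2,w_4,w_6,\dots]^{(d)}\longrightarrow\cS_d/\cS_{d+1},
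\end{equation*}
by sending $w_{n_1}\cdots w_{n_r}$ to the word made of cycles of
lengths $n_1,\dots,n_r$ on disjoint sets of indices.
By (a), the choice of indices does not matter.
We prove that $\Phi$ is bijective.

\begin{proof}[Surjectivity]
Say that an index $i$ is \emph{paired} in a word if $x_i$ and $y_i$
occur exactly once each.
Suppose that an unpaired index $i$ occurs in a word $W$.
By (b) we may assume that $y_i$ occurs.
Take an index $j$ which does not occur, and let $W'$ be $W$ with one
occurrence of $y_i$ changed to $y_j$.
Applying (c) to $W'$ and expanding, we get a polynomial in $m$ whose
value is the same for all integers $m$.
Its linear coefficient is therefore zero, which says that
\begin{equation*}
  W=\sum W''.
\end{equation*}
Here the sum, possibly empty, is over the occurrences of $x_i$ in $W'$,
and $W''$ is $W'$ with that occurrence changed to $x_j$.
The index $j$ is paired in $W''$, so $W''$ has fewer letters with
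unpaired index than $W$.
By induction, $\cS_d/\cS_{d+1}$ is spanned by words in which every
index that occurs is paired.

Such a word defines a directed graph.
The vertices are its $d$ entries, and for each index $i$ an edge runs
from the entry containing $y_i$ to the entry containing $x_i$.
Every vertex has valence two, so the graph is a disjoint union of
polygons (loops and bigons included).
By (b), reversing one edge changes the sign of the word.
Up to sign we may therefore orient each polygon coherently, and then
the word is made of cycles on disjoint sets of indices.
Reversing all the edges of a cycle of length $n$ multiplies the word by
$(-1)^n$, and gives the same word up to (a) and the order of the
entries.
So the word is zero if it has a cycle of odd length.
Otherwise it lies in the image of $\Phi$.
\end{proof}

Let $p_d$ be the number of monomials of degree $d$ in $w_2,w_4,\dots$.
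We now know that $\dim\cS_k/\cS_{k+1}\le p_k$ for every $k$, so it
remains to show that $\dim\cS/\cS_{d+1}\ge p_0+\dots+p_d$.

\begin{proof}[Injectivity]
Let $q=z/2+\sqrt{1+z^2/4}\in\Q[[z]]$, so that $q-q^{-1}=z$.
The Conway polynomial of $M\in\cM$ is
\begin{equation*}
  \det(qM-q^{-1}\tp{M})=\sum_{n\ge0}c_n(M)z^n .
\end{equation*}
It is unchanged by congruences, and also by enlargements, as one sees
by expanding along the first row and column.
So each monomial in the $c_n$ is a function of $[M]$, which we extend
linearly to $\cS$.

Adding a symmetric matrix $\sum_k\e_kA_k$ to $M$ adds $z\sum_k\e_kA_k$
to $qM-q^{-1}\tp{M}$.
Hence $c_n(M+\sum_k\e_kA_k)$ is a polynomial of degree at most $n$ in
the $\e_k$.
The alternating sum over $\{0,1\}^{d+1}$ kills every polynomial of
degree at most $d$, since each of its terms omits a variable.
Thus the $p_0+\dots+p_d$ monomials in $c_2,c_4,\dots$ of weight at most
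$d$ vanish on $\cS_{d+1}$.

For integers $m_1,\dots,m_d$, the block sum of the matrices
$\left(\begin{smallmatrix}1&1\\0&m_i\end{smallmatrix}\right)$
has Conway polynomial $\prod_i(1+m_iz^2)$.
On these matrices $c_2,c_4,\dots,c_{2d}$ are the elementary symmetric
polynomials in the $m_i$, which are algebraically independent.
So our monomials are linearly independent functions on
$\cS/\cS_{d+1}$, and the required inequality follows.
\end{proof}

This proves Theorem~\ref{thm:main}.
Knots are needed only for the corollary.

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion has just been shown.
A monomial of weight $n$ in the Conway coefficients is a Vassiliev
invariant of degree at most $n$ \cite{BarNatan}.
So all monomials of weight less than $d$ kill $s(\cK_d)$, and the first
assertion gives $s(\cK_d)\subset\cS_d$.

Conversely, $\cS_d$ is spanned by sums $[M;A_1,\dots,A_d]$ with
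$M-\tp{M}=J$.
Realize $M$ as the Seifert matrix of a disk with $2g$ bands.
A full twist in the $i$th band adds $\pm E_{ii}$, and passing the $i$th
band through the $j$th adds $\pm(E_{ij}+E_{ji})$.
These moves are made of crossing changes of the boundary knot, and any
number of them, with either sign, can be placed in disjoint balls.
Hence there is a knot diagram with disjoint sets $C_1,\dots,C_d$ of
crossings such that changing all $C_k$ with $\e_k=1$ gives a knot with
Seifert matrix $M+\sum_k\e_kA_k$.
Changing the crossings of each $C_k$ one at a time, we write the
alternating sum of these $2^d$ knots as a signed sum of singular knots
with $d$ double points.
Thus $[M;A_1,\dots,A_d]\in s(\cK_d)$.
\end{proof}

\begin{rem}
In \cite{MO} the isomorphism sends a monomial in the $w_n$ to the class
of the corresponding product of wheel diagrams $\omega_n$.
One can deduce that this map is bijective too.
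Wheels are primitive \cite{BarNatan}, and for even $n$ the weight
system of $c_n$ takes the value $-2$ on $\omega_n$
\cite[\S5]{Vaintrob}.
So for partitions $\lambda,\mu$ of $d$ into even parts, the weight
system of $\prod_i c_{\mu_i}$ vanishes on $\prod_i\omega_{\lambda_i}$
unless $\lambda$ refines $\mu$, and it does not vanish if
$\lambda=\mu$.
The $p_d$ products of wheels are therefore independent in
$\cS_d/\cS_{d+1}$, and they form a basis by Theorem~\ref{thm:main}.
\end{rem}

\end{document}
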